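# A short proof of the digital interface theorem for Gaussian networks: Lifting codes by coloring and counting

Claude

*Autonomous unpublished manuscript*

*Abstract*—Anand and Kumar [1] showed that a code for the discrete superposition model of a Gaussian relay network can be pruned to a code for the Gaussian network, at a cost in rate that does not depend on the channel gains. We give an elementary proof. Color the lattice points so that points of the same color are far apart, keep the messages that produce the most common pattern of colors at the receivers, and let each receiver decode to the nearest point of the expected color. The proof uses neither typical sequences nor random coding, and it applies directly to networks with cycles.

For a network with $M+1$ nodes the loss is at most $M\log(69(2M+1)^2)$ bits. The constant stated in [1], $M(\log(6M-1)+10)$, rests on a miscount, and we show that it is false for large $M$. Our constant is smaller than the one the original argument gives once the count is corrected, and it is optimal to first order. We also prove the reverse capacity inequality without the cut-set bound, and the results for interference networks with smaller constants.

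*Index Terms*—approximate capacity, discrete superposition model, graph coloring, interference networks, relay networks

## I. INTRODUCTION

The capacity of a Gaussian network is rarely known exactly. Avestimehr, Diggavi and Tse [2] proposed studying a noiseless network in its place, and accepting an error that depends on the number of nodes but not on the gains. The discrete superposition model is one such substitute. It grew out of work of Bresler and Tse [3] and was developed by Anand and Kumar [4], who then proved that it approximates individual codes as well as capacities [1], [5]. The purpose of this paper is to give a short proof of their theorem.

### A. Relay networks

The main result of [1] is its Theorem 3.4: every code for a discrete superposition relay network lifts to the Gaussian network with a bounded loss in rate. Schemes such as noisy network coding [6] also come within a bounded gap of capacity, but they do not transfer a given code.

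The proofs in [1], [5], and the adaptation to broadcast networks in [7], follow one plan. A random fraction of the strongly typical sequences is selected at each node. The number of surviving codewords is estimated, and the nodes decode by joint typicality. Networks that are not layered require a further modification. We replace this analysis with one greedy coloring and one use of the pigeonhole principle.

The reverse inequality between the capacities is obtained in [1] from the coding theorem for general deterministic networks in [2], through a comparison of cut-set bounds. We instead convert a Gaussian code directly into a deterministic one.

One point in the statement of [1, Theorem 3.4] needs correction. The loss is given there as

$$M(\log(6M-1)+10). \tag{1}$$

In [1, Sec. III-C], the real and imaginary parts of a rounding error each take up to $6M-1$ values. The pair is counted as having $2(6M-1)$ values, whereas it can have $(6M-1)^2$. With this step corrected, the argument gives $M(2\log(6M-1)+9)$. We prove the smaller bound $M(2\log(2M+1)+6.11)$. We do not prove (1) in general, because it is false: Section III-D gives networks in which every lifting procedure loses $(2-o(1))M\log M$ bits.

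Several ingredients are borrowed. Pruning, interleaving, and having each relay recover its noiseless reception are ideas of [1]. Coloring a graph of confusable signals goes back to Witsenhausen [8]. Fixing the most frequent value of a side message is the standard device in the edge removal problem [9], [10]. Splitting off an integer part of the input with bounded entropy comes from [3], [1], and the entropy bound in the appendix is Massey's [11].

### B. Interference networks

For the $K\times K$ interference network, [1, Theorem 4.2] compares the two models through mutual information. We keep that approach. The two estimates used for relay networks reduce each direction to a few lines and improve both constants.

### C. Outline of the paper

Section II defines the models. Section III treats relay networks. The lifting theorem and its proof are in Sections III-B and III-C, which do not depend on Section III-A. Section IV treats interference networks, and Section V covers multicast and multiple antennas.

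Notation: Logarithms are to base 2, vectors are underlined, and $\|\cdot\|$ is the Euclidean norm. We write $\mathbb G=\mathbb Z+\imath\mathbb Z$. For $x=x_R+\imath x_I$, the point $[x]\in\mathbb G$ is obtained by rounding both parts toward zero, so $|x-[x]|\le\sqrt2$. Apart from Lemma 7.1, which is proved in the appendix, we use only textbook facts about entropy and point-to-point channels [12].

## II. MODELS FOR NETWORKS

### A. Gaussian networks

A network is a directed graph with a complex gain $h_{ij}$ on each link $(i,j)$. Let $\mathcal N(j)$ be the set of nodes with a link to $j$, and let $d\ge1$ be the largest size of these sets. At time $t$, node $j$ receives

$$y_j(t)=\sum_{i\in\mathcal N(j)}h_{ij}x_i(t)+z_j(t),$$

where the $z_j(t)$ are independent $\mathcal{CN}(0,1)$ variables. A code of length $N$ must satisfy $\frac1N\sum_t E|x_i(t)|^2\le1$ at every transmitter.

In a relay network the nodes are $0,\dots,M$. Nodes $0,\dots,M-1$ transmit and nodes $1,\dots,M$ receive, so $d\le M$. Cycles are allowed. The source $0$ encodes a message $w$, uniform on a set $\mathcal W$. Each symbol sent by a relay is a function of its earlier receptions, and this function may vary with time. The destination $M$ estimates $w$, with error probability $P_e$. The rate is $R=\frac1N\log|\mathcal W|$. The capacity $C_G$ is the supremum of the rates attainable with arbitrarily small $P_e$.

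### B. The discrete superposition model

Let $n$ be the least nonnegative integer such that the real and imaginary parts of all gains are less than $2^{n+1}$ in absolute value. The input alphabet $\mathcal X$ consists of the complex numbers whose real and imaginary parts are multiples of $2^{-n}/\sqrt2$ in $[0,1/\sqrt2)$. Node $j$ receives

$$y'_j(t)=\sum_{i\in\mathcal N(j)}[[h_{ij}]x_i(t)]\in\mathbb G .$$

Every $x\in\mathcal X$ has $|x|\le1$, and therefore

$$\big|hx-[[h]x]\big|\le\big|h-[h]\big|\,|x|+\big|[h]x-[[h]x]\big|\le2\sqrt2 . \tag{2}$$

Codes and the capacity $C_D$ are defined as before. As there is no noise, the messages that a code decodes correctly form a zero-error code, of rate $R+\frac1N\log(1-P_e)$. Hence $C_D$ is the supremum of the rates of zero-error codes and, as in [1], it suffices to lift those. It also follows that a code of length $N$ decodes at most $2^{NC_D}$ messages correctly.

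## III. A DIGITAL INTERFACE FOR RELAY NETWORKS

*Theorem 3.1:* For every relay network,

$$C_D-M\log\big(69(2d+1)^2\big)\;\le\;C_G\;\le\;C_D+M\log\big(40(1+32d^2)\big).$$

In particular, $|C_G-C_D|=O(M\log M)$.

The upper bound is Lemma 3.3. The lower bound follows from the lifting theorem, Theorem 3.4.

### A. From a Gaussian code to a discrete superposition code

Every complex number can be written uniquely as

$$x=a(x)/\sqrt2+q(x)+\delta(x),$$

where $a(x)=\lfloor\sqrt2x_R\rfloor+\imath\lfloor\sqrt2x_I\rfloor$, $q(x)\in\mathcal X$, and both parts of $\delta(x)$ lie in $[0,2^{-n}/\sqrt2)$. Since $|h_{ij}|\le2^{n+1}\sqrt2$ and $|\delta(x)|\le2^{-n}$, we have $|h_{ij}\delta(x)|\le2\sqrt2$.

Run a code on the Gaussian network, and define the *offset*

$$\xi_j(t):=y_j(t)-\sum_{i\in\mathcal N(j)}[[h_{ij}]q(x_i(t))]. \tag{3}$$

By (2),

$$\xi_j(t)=\frac1{\sqrt2}\sum_{i\in\mathcal N(j)}h_{ij}a(x_i(t))+u_j(t)+z_j(t), \tag{4}$$

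where $u_j(t)$ is a sum over $i\in\mathcal N(j)$ of terms of magnitude at most $4\sqrt2$, the $i$-th being a function of $x_i(t)$. The next lemma says that the offsets carry little information.

*Lemma 3.2:* Suppose that $T$ nodes transmit, and let $w$ denote all the messages in the network. Let $\underline\xi$ list the offsets of $S$ receivers at times $1,\dots,N$. If each $u_j(t)$ has variance at most $\sigma^2$, then

$$I(w;\underline\xi)\le N\big(T\log40+S\log(1+\sigma^2)\big).$$

*Proof:* Let $\underline a\in\mathbb G^{NT}$ list the values $a(x_i(t))$. The point $a(x)+\frac{1+\imath}2$ is within $1/\sqrt2$ of $\sqrt2x$. By the power constraint and Minkowski's inequality, these points have average power at most $(\sqrt2+1/\sqrt2)^2=9/2$. Lemma 7.1, with a constant $\underline b$, gives $H(\underline a)\le NT\log40$.

The noise $z_j(t)$ is independent of $u_j(t)$. So (4) and the Gaussian bound on differential entropy give

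$$h(\underline\xi)\le H(\underline a)+h(\underline\xi\mid\underline a)\le H(\underline a)+h(\underline u+\underline z)\le NT\log40+NS\log\big(\pi e(1+\sigma^2)\big).$$

Given $w$ and all the noise before time $t$, the earlier offsets are known, and those at time $t$ are known constants plus fresh noise. The chain rule therefore gives $h(\underline\xi\mid w)\ge NS\log(\pi e)$. Subtracting proves the lemma. ∎

*Lemma 3.3:* $C_G\le C_D+M\log(40(1+32d^2))$.

*Proof:* Fix a Gaussian code. Each array $\underline s\in\mathbb C^{MN}$ defines a code for the discrete superposition network, as follows. Node $j$ adds $s_j(t)$ to its reception at time $t$ and feeds the sum to its Gaussian encoder or decoder. Every symbol, including those of the source, is passed through $q$ before it is sent. Let $\mathcal G(\underline s)$ be the set of messages that this code decodes correctly. By Section II-B, $|\mathcal G(\underline s)|\le2^{NC_D}$.

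Consider a run of the Gaussian code with message $w$ and offsets $\underline\xi$. By (3) and induction on $t$, the code defined by $\underline s=\underline\xi$, on the same message, forms exactly the sums $y_j(t)$. Thus $w\in\mathcal G(\underline\xi)$ whenever the Gaussian decoder is correct. Conditioning on whether it is correct, as in Fano's inequality, gives

$$H(w\mid\underline\xi)\le h_b(P_e)+P_eNR+NC_D,$$

where $h_b$ is the binary entropy function. Lemma 3.2 applies with $T=S=M$ and $\sigma^2=32d^2$. Substitute both bounds in $NR=I(w;\underline\xi)+H(w\mid\underline\xi)$, divide by $N$, and let $P_e\to0$. ∎

### B. Lifting a discrete superposition code to the Gaussian network

Take a zero-error code for the discrete superposition network, with length $N$, message set $\mathcal W$ and rate $R$. Extend its relay maps and its decoder arbitrarily to sequences over $\mathbb G$ that never occur. Fix an integer $m\ge1$ and put

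$$r:=(2d+1)\sqrt{2m}.$$

Interleaving: Run $m$ copies of the code side by side, in $N$ rounds of $m$ channel uses. In round $t$, each node sends the $t$-th symbol of every copy. For a message $\underline w\in\mathcal W^m$, let $\underline y'_j(t;\underline w)\in\mathbb G^m$ be the vector that node $j$ receives in round $t$ in the discrete superposition network.

Coloring: List the points of $\mathbb G^m$ in any order. Give each point the least positive integer not already given to a point within distance $2r$ of it. Distinct points of the same color are then more than $2r$ apart.

Pruning: The *pattern* of $\underline w$ is the array of colors of the $MN$ vectors $\underline y'_j(t;\underline w)$. Let $(c_{j,t})$ be a most frequent pattern. The message set of the lifted code is the set $\mathcal C\subseteq\mathcal W^m$ of messages with this pattern.

Decoding: The source sends the interleaved codeword on the Gaussian network. After round $t$, node $j$ replaces its received vector by a nearest point of color $c_{j,t}$. It then runs the original code as if it had received that point.

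*Theorem 3.4:* For every zero-error code of rate $R$ and length $N$, and every $m\ge1$, the lifted code has length $mN$ and rate at least $R-M\kappa$, where

$$\kappa:=\log\big(69(2d+1)^2\big). \tag{5}$$

Its symbols have magnitude at most 1. For each message in $\mathcal C$, with probability at least $1-MN(2/e)^m$, every node recovers all its discrete superposition receptions and the destination decodes correctly.

Letting $m\to\infty$ makes the error probability vanish and completes the proof of Theorem 3.1.

### C. Proof of Theorem 3.4

All transmitted symbols lie in $\mathcal X$, so they have magnitude at most 1.

*1) Rate:* Let $Q$ be the number of points of $\mathbb G^m$ in a closed ball of radius $2r$ about a lattice point. Each point has only $Q-1$ others within distance $2r$, so at most $Q$ colors are used. Since $(2r)^2=8(2d+1)^2m$, Lemma 7.1 gives

$$Q\le\Big(\pi e\big(8(2d+1)^2+\tfrac16\big)\Big)^m\le2^{m\kappa}.$$

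There are at most $Q^{MN}$ patterns. Hence

$$|\mathcal C|\ge|\mathcal W|^m/Q^{MN}\ge2^{mN(R-M\kappa)}.$$

*2) Probability of error:* Let $\underline z_j(t)\in\mathbb C^m$ be the noise at node $j$ in round $t$. A $\mathcal{CN}(0,1)$ variable $z$ has $E\,e^{|z|^2/2}=2$, so Markov's inequality gives

$$\Pr\big(\|\underline z_j(t)\|^2>2m\big)\le(2/e)^m .$$

Outside an event of probability at most $MN(2/e)^m$, all $MN$ noise vectors therefore have norm at most $\sqrt{2m}$. Assume this holds, and let $\underline w\in\mathcal C$ be the message.

Suppose that all decisions before round $t$ were correct. Then in round $t$ every node sends what it would send in the discrete superposition network. By (2), the distance from the vector received by node $j$ to $\underline y'_j(t;\underline w)$ is at most

$$2\sqrt2\,d\sqrt m+\sqrt{2m}=r .$$

The point $\underline y'_j(t;\underline w)$ has color $c_{j,t}$. Every other point of that color is more than $2r$ from it, and so more than $r$ from the received vector. Node $j$ therefore decides correctly.

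By induction, all decisions are correct. The original code has zero error, so the destination recovers $\underline w$. ∎

### D. The size of the loss

The loss $M\kappa$ is at most (1) whenever $69(2d+1)^2\le1024(6M-1)$. This holds for all networks with $M\le21$, and for all networks with $d\le4\sqrt M$. The following example shows that (1) cannot hold in general. It plays no part in the proofs above.

*Theorem 3.5:* For all integers $\ell,J\ge1$ there is a relay network with $M=2^\ell+J$ and

$$C_D-C_G\ge2(\ell-1)(J-1)-6 . \tag{6}$$

*Proof:* Put $L=2^\ell-1$ and $n=J(\ell+J)+1$. The network has a first layer of $L$ relays and a second layer of $J$ relays, with the following links:

- from the source to each first-layer relay, with gain $2^n$;
- from each first-layer relay to the $j$-th second-layer relay, with gain $2^{j+1}$, for $1\le j\le J$;
- from each second-layer relay to the destination, with gain $2^n$.

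This $n$ agrees with the one defined in Section II-B.

In the Gaussian network, the second layer observes $2^{j+1}\bar x+z_j$ for $1\le j\le J$, where $\bar x$ is the sum of the first-layer transmissions. This is a channel with a single input, of average power at most $L^2$, and the destination learns about the message only through its outputs. Hence

$$C_G\le\log\Big(1+L^2\sum_{j=1}^J4^{j+1}\Big)\le2(\ell+J+2).$$

In the discrete superposition network the gains are positive integers, so the real and imaginary parts form two separate channels. Consider one of them. The permitted inputs have spacing less than $2^{-n}$, so every dyadic interval of length $2^{-n}$ in $[0,\frac12)$ contains one. A node can thus send a number with binary expansion $0.0\beta_1\beta_2\ldots$ in which $\beta_1,\dots,\beta_{n-1}$ are chosen freely. A link of gain $2^{j+1}$ then delivers the integer with binary digits $\beta_1\ldots\beta_j$. In particular, a link of gain $2^n$ can deliver any integer in $[0,2^{n-1})$.

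Let the message be $(b_1,\dots,b_J)\in\{0,\dots,L\}^J$. It has $\ell J\le n-1$ bits, so the source can deliver it to the whole first layer. For $1\le k\le J$, the $i$-th first-layer relay sets $\beta_k=1$ if $i\le b_k$, and $\beta_k=0$ otherwise. Exactly $b_k$ relays set $\beta_k=1$, so the $j$-th second-layer relay receives

$$s_j=\sum_{k=1}^j2^{j-k}b_k<2^{\ell+J}.$$

This relay delivers $2^{(j-1)(\ell+J)}s_j<2^{n-1}$ to the destination. The $J$ contributions occupy disjoint binary digits. The destination reads off every $s_j$ and computes $b_j=s_j-2s_{j-1}$, with $s_0=0$.

A new message can be started at every time step, on both the real and the imaginary channel. Thus $C_D\ge2\ell J$, and (6) follows. ∎

A lifting procedure that always loses at most $\Delta$ bits implies $C_D-C_G\le\Delta$. For $M=2^{26}$, $\ell=22$ and $J=15M/16$, the right side of (6) is $39.375M-48>39M$, while (1) is less than $38.6M$. So no lifting procedure attains (1) on this network.

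Taking $\ell=\lfloor\log(M/\log M)\rfloor$ and $J=M-2^\ell$ in (6) gives $C_D-C_G\ge(2-o(1))M\log M$. Together with Theorem 3.4, this shows that the worst-case loss is $(2+o(1))M\log M$.

## IV. A DIGITAL INTERFACE FOR INTERFERENCE NETWORKS

There are now $K$ transmitters with independent uniform messages $w_1,\dots,w_K$, and $K$ receivers. Receiver $k$ must decode $w_k$. The capacity region is the closure of the set of achievable rate vectors.

*Theorem 4.1:* Let

$$\kappa_{\mathcal I}:=K\log40+\log(1+32K),\qquad\kappa'_{\mathcal I}:=\log(69K+10).$$

If $(R_k)$ is in the Gaussian capacity region, then $(\max\{R_k-\kappa_{\mathcal I},0\})$ is in the discrete superposition region. Conversely, codes achieving $(R_k)$ in the discrete superposition network lift to the Gaussian network with a loss of at most $\kappa'_{\mathcal I}$ for each user.

Both constants are smaller than those of [1, Theorem 4.2], which are $6K+\log(144K+1)$ and $\log(6K-1)+10$.

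*Proof:* By Fano's inequality, a code of length $N$ satisfies $I(w_k;\underline y_k)\ge(1-P_e)NR_k-h_b(P_e)$ in either network.

In the other direction, for any encoders of length $N$ with symbols in $\mathcal X$, the rates $I(w_k;\underline y_k)/N$ lie in the capacity region of either network. To see this, let each transmitter form its codewords by concatenating its old codewords, drawn independently and uniformly. Averaged over the other codebooks, each pair sees a memoryless point-to-point channel. Shannon's random coding bound then makes the sum of the $K$ error probabilities small.

It therefore suffices to compare mutual informations.

*1) From the Gaussian network:* Given a Gaussian code, send $q(x_i(t))$ on the discrete superposition network. By (3), $\underline y_k=\underline y'_k+\underline\xi_k$. The pair $(w_k,\underline y'_k)$ is a function of $w=(w_1,\dots,w_K)$, so

$$I(w_k;\underline y_k)\le I(w_k;\underline y'_k)+I(w_k;\underline\xi_k\mid\underline y'_k)\le I(w_k;\underline y'_k)+I(w;\underline\xi_k).$$

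The terms of $u_k(t)$ are independent, so its variance is at most $32K$. Lemma 3.2 with $T=K$ and $S=1$ bounds the last term by $N\kappa_{\mathcal I}$.

*2) To the Gaussian network:* Send the codewords of a discrete superposition code unchanged. Then $\underline y_k=\underline y'_k+\underline v_k+\underline z_k$. By (2) and independence, each entry of $\underline v_k$ has variance at most $8K$. Lemma 7.1, with $\underline a=\underline y'_k$, $\underline b=\underline y_k-E\underline v_k$ and $s=8K+1$, gives

$$I(w_k;\underline y'_k)-I(w_k;\underline y_k)\le H(\underline y'_k\mid\underline y_k)\le N\log\big(\pi e(8K+\tfrac76)\big)\le N\kappa'_{\mathcal I}.\qquad∎$$

## V. OTHER NETWORKS

### A. Multiple antennas

Suppose each node has at most $A$ antennas, each with unit power. Treat the antennas as separate transmitters and receivers. The proofs in Section III allow an encoder to use the past receptions of several antennas. So Theorems 3.1 and 3.4 hold with $M$ and $d$ replaced by $AM$ and $Ad$.

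In an interference network, the antennas of one user may be dependent. The variance bounds $32K$ and $8K$ become $32A^2K$ and $8A^2K$. The same proof gives the constants $AK\log40+A\log(1+32A^2K)$ and $A\log(69A^2K+10)$. These establish the bounded gaps of [1, Sec. V], although not with the explicit constants printed there.

### B. Multicast

In Theorem 3.4 every node recovers its discrete superposition receptions, so the theorem holds for any set of destinations. In Lemma 3.3, let $\mathcal G(\underline s)$ be the set of messages decoded correctly by all destinations, and take $T=M+1$, since every node may now transmit. The two multicast capacities then differ by $O(M\log M)$.

## VI. CONCLUDING REMARKS

The lifting proof uses only two properties of the discrete superposition model. Its outputs are lattice points determined by the message, and they lie close to the noiseless Gaussian outputs. The factor $\log M$ comes from rounding each link separately. For a model that keeps the exact gains and rounds once after summation, such as that of [7], the radius $r$ can be taken independent of $d$, and the same proof loses only $O(M)$ bits.

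We have not determined the least $M$ at which (1) fails. It lies between $22$ and $2^{26}$. As in [1], the pruned code is not claimed to be computationally efficient.

## VII. APPENDIX

### A. Entropy and number of lattice points

*Lemma 7.1:* Let $\underline a\in\mathbb G^k$ and $\underline b\in\mathbb C^k$ be random vectors with $E\|\underline a-\underline b\|^2\le ks$. Then

$$H(\underline a\mid\underline b)\le k\log\big(\pi e(s+\tfrac16)\big).$$

In particular, a closed ball of radius $\sqrt{ks}$ contains at most $(\pi e(s+\frac16))^k$ points of $\mathbb G^k$.

*Proof:* Let $\underline\theta$ be independent of $(\underline a,\underline b)$ and uniform on the unit cube centered at the origin of $\mathbb C^k=\mathbb R^{2k}$. The lattice translates of this cube have volume 1 and disjoint interiors. Hence

$$H(\underline a\mid\underline b)=h(\underline a+\underline\theta\mid\underline b)\le h(\underline a-\underline b+\underline\theta).$$

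The last vector has mean squared norm at most $k(s+\frac16)$. Under that constraint, differential entropy is maximized by independent $\mathcal{CN}(0,s+\frac16)$ entries, which gives the first claim. For the second, take $\underline a$ uniform on the lattice points of the ball and $\underline b$ its center. ∎
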